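# Two-sided bounds on the Eliashberg transition temperature with Coulomb repulsion, applied to compressed sulfur and selenium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper and lower bounds on the transition temperature $T_C$ of isotropic Eliashberg theory are derived in the presence of Coulomb repulsion. They hold for every shape of the spectral function and involve only $\lambda$, $\mu^*$, and the logarithmic and rms phonon frequencies. At weak coupling, with $\mu^*/\lambda$ up to about $2/5$, both bounds are asymptotically attained and give the exact range of $T_C$ allowed by these four parameters. For $\mu^*=0$ we also obtain a lower bound in terms of an Einstein spectrum at every coupling. Applied to published parameters for compressed S and Se, with an assumed limit on the rms frequency, the bounds establish several predicted trends in $T_C$ independently of spectral shape.

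## I. INTRODUCTION

Sulfur and selenium become superconducting metals under pressure, and $T_C$ reaches 17 K in the $\beta$-Po phase of S [1]. Rudin, Liu, Freericks, and Quandt [2] calculated the spectral functions $\alpha^2F$ of the high-pressure phases of both elements. They concluded that weak to moderate coupling accounts for transition temperatures of about 1 to 20 K, with the stiffer lattice responsible for the higher values in S. Later calculations find that their simple-cubic (sc) phase of S is not a ground state [3]. We address the superconducting part of their work.

Each such prediction rests on one calculated spectrum, while its interpretation uses only the coupling $\lambda$, the Coulomb pseudopotential $\mu^*$, and average frequencies. The usual link between these parameters and $T_C$ is the McMillan–Allen–Dynes formula [4,5]. It uses the logarithmic and rms frequencies $\omega_{\ln}$ and $\omega_2$, and it is a fit with no error bound.

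The rigorous results we know of essentially concern $\mu^*=0$. Moussa and Cohen [6] and Kiessling, Altshuler, and Yuzbashyan [7] gave bounds in that case, with lower bounds that require the maximum frequency or further spectral averages. Kondratev and Rens recently proved that an Einstein spectrum maximizes $T_C$ at fixed $\lambda$ and $\omega_2$ [8]. This ceiling remains valid for $\mu^*>0$, but it does not decrease with $\mu^*$. Liang and Li [9] searched numerically for the range of $T_C$ at fixed $\lambda$, $\omega_{\ln}$, $\omega_2$, and $\mu^*$ in hydrides. They noted that these theorems supply no lower edge.

In this paper we bound both edges with the repulsion included. Define
$$
T_*=1.134\,\omega_2\exp\left[-\frac{1+\lambda}{\tilde\lambda-\mu^*}\right],\qquad
\tilde\lambda=\frac{\lambda}{1+\lambda/2},\qquad
v_*=\frac{\mu^*}{\tilde\lambda-\mu^*},\tag{1}
$$
where 1.134 stands for $2e^\gamma/\pi$. For fixed $\omega_2/\omega_{\ln}$ and $0\le v_*\le2/3$, our explicit bounds imply
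$$
\left(\frac{\omega_{\ln}}{\omega_2}\right)^{2(1+v_*)}e^{-O(\lambda)}\le\frac{T_C}{T_*}\le e^{O(\lambda)}\tag{2}
$$
uniformly over spectra. Neither edge can be improved as $\lambda\to0$. Weak-coupling expansions for a *given* spectrum are long established [10,11]. The finite-coupling inequalities and the exact range are new to our knowledge.

Section II derives the bounds. Section III proves their optimality, treats arbitrary coupling at $\mu^*=0$, and applies the results to S and Se. Section IV concludes.

## II. BOUNDS WITH COULOMB REPULSION

### A. Method

We set $\hbar=k_B=1$. Brackets denote averages with the weight $2\alpha^2F(\omega)\,d\omega/\lambda\omega$, so that $\ln\omega_{\ln}=\langle\ln\omega\rangle$ and $\omega_2^2=\langle\omega^2\rangle$. Let $\Omega$ be any frequency with $\Omega\ge\omega_2$, and put
$$
\delta=\ln(\Omega/\omega_{\ln}),\qquad L=\ln(1.134\,\Omega/T),\qquad u_0=(\Omega/2\pi T)^2 .
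$$

The positive Matsubara frequencies are $2\pi Tx$. Throughout, $x$ and $y$ run over $\frac12,\frac32,\dots$, and $j$ is an integer. For a mode of frequency $\omega$ let $w=\omega/2\pi T$, $u=w^2$, $L_u=\ln(1.134\,\omega/T)$, and
$$
\ell_u(x)=\frac{u}{u+x^2},\qquad
k_u(x,y)=\frac{\ell_u(x-y)+\ell_u(x+y)}2,\qquad
\zeta_u(x)=\frac1{2x}\sum_{|j|<x}\ell_u(j).
$$
We drop the subscript when one mode is meant. Note that $\ell\le\zeta\le\min\{1,\pi w\coth(\pi w)/2x\}$.

The linearized Eliashberg equation is
$$
\bigl[1+\lambda\langle\zeta_u(x)\rangle\bigr]\Delta(x)=\sum_y\bigl[\lambda\langle k_u(x,y)\rangle-\mu\,c(x)c(y)\bigr]\frac{\Delta(y)}y .\tag{3}
$$
The repulsion $\mu\ge0$ is cut off symmetrically at an electronic energy $E$. We take $c=1$ for $x<n_c$ and $c=0$ for $x>n_c+1$. The integer $n_c$ and the one remaining value of $c$, which lies in $[0,1]$, are fixed by $\sum c^2/x=\ln(1.134E/T)$. This choice avoids jumps as $T$ varies. The pseudopotential [12] is referred to $\Omega$:
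$$
\frac1{\mu^*}=\frac1\mu+\ln\frac E\Omega,\qquad X\equiv\frac1\mu+\sum_x\frac{c^2}x=\frac1{\mu^*}+L .
$$

We assume that $\Omega$ and all phonon frequencies are at most $\sqrt\epsilon\,E$, where $\epsilon=10^{-4}\min(1,\lambda)$. Since $n_c>E/2\pi T-3/2$, every mode with $u\ge1$ then satisfies
$$
\sum_{x>n_c}\ell/x\le\epsilon,\qquad \ell\le\zeta\le0.02\quad(x>n_c).\tag{4}
$$

Equation (3) is the stationarity condition for $Q=N-\lambda\langle K_u\rangle$, where
$$
N=\sum_x\frac{\Delta^2}x+\mu\Bigl(\sum_x\frac{c\Delta}x\Bigr)^2,\qquad
K_u=\sum_{x,y}k_u(x,y)\frac{\Delta(x)\Delta(y)}{xy}-\sum_x\zeta_u\frac{\Delta^2}x .
$$
We define $T_C$ as the supremum of the temperatures at which $Q\le0$ for some nonzero $\Delta$ with $\sum\Delta^2/x<\infty$. Uniqueness of the instability is not assumed. By this definition, $T_C$ is nonincreasing in $\mu$ and, at fixed shape, nondecreasing in $\lambda$.

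**Splitting the kernel.** The repulsion makes the gap change sign, so the positivity arguments used at $\mu^*=0$ do not apply. We use instead the identity
$$
k(x,y)-\ell(x)\ell(y)=\frac{\ell(x)\ell(y)\,x^2y^2\,(5u+x^2+y^2)}{u\,[u+(x-y)^2]\,[u+(x+y)^2]}\equiv r(x,y).
$$
The entries of $r$ are nonnegative. The matrix $r$ is also positive semidefinite, because it is the covariance of $\cos xs$ and $\cos ys$ when $s$ is exponentially distributed with mean $1/w$. These two properties and $2\Delta(x)\Delta(y)\le\Delta(x)^2+\Delta(y)^2$ give, for every $\Delta$,
$$
M_u^2-\sum_x\zeta\frac{\Delta^2}x\;\le\;K_u\;\le\;M_u^2+\sum_x\eta\frac{\Delta^2}x .\tag{5}
$$
Here $M_u=\sum\ell_u\Delta/x$ and $\eta=\sum_yr/y-\zeta\ge-1$.

To evaluate $\eta$, put $z=x+iw$ and write $\ell(x\pm y)=-w\,{\rm Im}\,(z\pm y)^{-1}$. In terms of the digamma function,
$$
\sum_y\frac1y\left[\frac1{z-y}+\frac1{z+y}\right]=\frac{\psi(\frac12+z)+\psi(\frac12-z)-2\psi(\frac12)}z .
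$$
By the reflection formula the numerator is $2A-2ix\zeta/w$, where
$$
A(x)={\rm Re}\,\psi(\tfrac12+z)-\psi(\tfrac12)=2\ln2+\sum_{j\ge1}\frac{\ell(j)}j+\sum_{1\le j<x}\frac j{j^2+u}.
$$
With $S=\sum\ell/x={\rm Re}\,\psi(\frac12+iw)-\psi(\frac12)$, it follows that
$$
\sum_y\frac{k(x,y)}y-\zeta=\ell\,(A-\zeta),\qquad \eta=\ell\,(A-S-\zeta).\tag{6}
$$

**Matsubara sums.** The sums $I=\sum\ell(1-\ell)/x$ and $J=\sum\ell(1-\ell)^2/x$ are midpoint sums with step $1/w$ for $G(t)=t/(1+t^2)^2$ and $t^3/(1+t^2)^3$. By the Euler–Maclaurin formula, each equals $\int_0^\infty G+G'(0)/24u$ to within $(\sqrt3/216)w^{-3}\int_0^\infty|G'''|$.

The extrema of $G''$ are $-2.334$ and $0.210$ in the first case, and $0.796$, $-0.570$, and $0.050$ in the second. Thus $\int|G'''|$ is less than 5.1 and 2.84, respectively. For $u\ge1$ we obtain
$$
0\le I-\frac12\le\frac1{12u},\qquad\Bigl|J-\frac14\Bigr|\le\frac{0.023}u,\qquad0\le L_u-S\le\frac1{12u}.\tag{7}
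$$
The last pair follows by integrating $u\,dS/du=I$ from infinity, where $L_u-S\to0$.

For all $u>0$ we also have
$$
L_u-S\le\frac{0.4}{1+u}.\tag{8}
$$
For $u\ge1$ this follows from Eq. (7). For $u\le1$, note that $L_u-S$ is the total error of the unit-step midpoint rule for $g(t)=t/(t^2+u)$. The first cell contributes $2/(1+4u)-\frac12\ln(1+1/u)$. This is largest at $u=1/8$, where it is below 0.235, and it is below 0.165 for $u\ge1/3$. Since $g$ is convex for $t^2\ge3u$, the only other positive contribution comes from the cell $[1,2]$ when $u>1/3$. There $-g''\le1/2$, so it is at most $1/48$. This proves Eq. (8).

### B. Results and discussion

**Lower bound.** *Let $T\le\Omega/4\pi$ and $U\equiv\mu^*L\le10$. Then $T_C\ge T$ whenever*
$$
L>1+\frac{1+U}{\tilde\lambda}+2\delta\left[1+\frac{0.8}{\ln(1+u_0)}\right]+\frac{5\lambda U^2}{4(1+U+\lambda)}+\frac{1+U}{u_0}.\tag{9}
$$

**Upper bound.** *Choose $0\le v\le2/3$ with $1/\lambda+v/(1+v)\ge1.35$, and define*
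$$
L_+=(1+\lambda)\left[\frac{(1+v)^2}{\tilde\lambda}-\frac{v^2}{\mu^*}\right]-\lambda\left[1.15+\frac{v(1+v)}2\right].\tag{10}
$$
*If $1/\mu^*+L_+\ge7$, then $T_C\le T_+\equiv1.134\,\Omega\,e^{-L_+}$.*

For $\mu^*=0$ one takes $v=0$ and omits $v^2/\mu^*$. When $v=v_*$ is admissible, the first term of Eq. (10) becomes $(1+\lambda)/(\tilde\lambda-\mu^*)$. For $\Omega=\omega_2$ the upper bound then reads
$$
T_C\le T_*\exp\{\lambda[1.15+v_*(1+v_*)/2]\}.\tag{11}
$$

#### 1. Derivation of the lower bound

Here $\ell$, $\zeta$, $S$, $I$, and $J$ without subscripts refer to $u_0$. We first compare the spectrum with a single mode at $\Omega$:
$$
m(x)\equiv\ell(x)-\langle\ell_u(x)\rangle=\frac{x^2\nu(x)}{(u_0+x^2)^2},\qquad
\nu(x)=u_0-\langle u\rangle+\Bigl\langle\frac{(u-u_0)^2}{u+x^2}\Bigr\rangle .
$$
Thus $m\ge0$, as observed by Allen and Dynes [5], and $\int_0^\infty m\,dx/x=\delta$.

The function $\nu$ is nonincreasing and $x^2\nu$ is nondecreasing. Hence $m(x)/m(1)$ is at least $x^2$ for $x\le1$, and at least $(u_0+1)^2/(u_0+x^2)^2$ for $x\ge1$. Integration gives $\delta\ge\frac12m(1)\ln(1+u_0)$. Since $\langle1/(1+u)\rangle=1/(1+u_0)+m(1)$, Eqs. (7) and (8) yield
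$$
\delta_T\equiv\sum_x\frac mx=S-\langle S_u\rangle\le\delta+\frac{0.8\,\delta}{\ln(1+u_0)}+\frac{0.4}{u_0}.\tag{12}
$$

We now take a smooth version of McMillan's two-level trial gap [4]:
$$
\Delta=(1+V)\ell-Vc,\qquad V=\frac{S_c}{X-S_c},\qquad S_c=\sum_x\frac{c\ell}x .
$$
Because $S_c\le S\le L$, we have $V\le U$. Equation (4) ensures that $\Delta\le1$ everywhere. The choice of $V$ makes $\mu\sum c\Delta/x=V$. With $M=\sum\ell\Delta/x$ we therefore have
$$
N=(1+V)M,\qquad M\ge S-(1+V)I\ge L-\frac{1+U}2-\frac{2+U}{12u_0}.\tag{13}
$$
Under condition (9), this gives $M>1+(1+U)/\lambda$.

For the pairing term, $\langle M_u\rangle=M-\sum m\Delta/x\ge M-\delta_T$. Convexity of the square then gives $\langle M_u^2\rangle\ge M^2-2M\delta_T$.

For the mass-renormalization term we use $\langle\zeta_u\rangle\le\zeta$ and
$$
\zeta\Delta^2\le\ell^2-2V\ell^2(1-\ell)+V^2\zeta(1-\ell)^2 .\tag{14}
$$
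When $c=1$, this follows from $\ell\le\zeta\le1$. When $x>n_c$ and $c=0$, the right side minus the left is
$$
\ell^2(1-\zeta)-2V\ell^2(1-\ell+\zeta)+V^2\zeta(1-2\ell),
$$
a quadratic in $V$ with negative discriminant by Eq. (4). Convexity in $c$ covers the remaining point.

The last term of Eq. (14) is summed using, for $w\ge2$,
$$
\sum_x\frac{\zeta(1-\ell)^2}x\le\frac{\pi w\coth\pi w}2\sum_x\frac{x^2}{(x^2+w^2)^2}=\frac{\pi^2}8\left[1+\frac{2\pi w}{\sinh2\pi w}\right]<\frac54 .
$$
Together with Eq. (13), this gives
$$
\sum_x\zeta\frac{\Delta^2}x\le M+V(2J-I)+\frac54V^2\le M+\frac{0.046\,U}{u_0}+\frac54U^2 .
$$
By the left inequality in Eq. (5), $Q<0$ provided that
$$
M>1+\frac{1+U}\lambda+2\delta_T+\frac{0.046\,U/u_0+5U^2/4}M .
$$
This follows from Eq. (9) on inserting Eqs. (12) and (13) and using $M>1+(1+U)/\lambda$ in the last term. The lower bound is proved.

#### 2. Derivation of the upper bound

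We bound each $K_u/N$ by one linear function of $u$ and then average over the spectrum. Averaging single-mode bounds is also the method used for the $\mu^*=0$ moment bounds of Ref. [8].

*Modes with $u\le1$.* Since $k\ge0$, Eq. (6) gives $K_u\le N\max_x\ell(A-\zeta)$. Here $A\le2.059+\sum_{1\le j<x}1/j$ and $\zeta\ge1/2x$. Thus $\ell(A-\zeta)$ is at most 0.848 at $x=1/2$, 0.84 at $x=3/2$, and 0.5 beyond. Hence
$$
K_u\le0.85\,N\qquad(u\le1).\tag{15}
$$

*Modes with $u\ge1$.* Put $\tau=(x^2-1/4)/u$. We need three estimates:
$$
\sum_{1\le j<x}\frac j{j^2+u}\le\frac12\ln(1+\tau),\qquad\zeta\ge\frac3{3+\tau},
$$
$$
{\rm Re}\,[\psi(1+iw)-\psi(\tfrac12+iw)]=\int_0^\infty\frac{\cos ws}{e^{s/2}+1}\,ds\le\frac1{4u}.
$$
The first follows on replacing each term by its inverse hyperbolic tangent, which telescopes. The second is Jensen's inequality in $j^2$. The third follows from two integrations by parts, since $1/(e^{s/2}+1)$ is convex with initial slope $-1/8$. Equation (6) now gives
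$$
\eta+\ell\le\ell\left[\frac12\ln(1+\tau)+\frac\tau{3+\tau}+\frac1{4u}\right]\le\ell\,\frac{x^2}u=1-\ell .\tag{16}
$$

Using $1+\tau\le1/\ell$ and $\ln s+\frac14\le s/2$ in the middle expression, we also find
$$
\eta\le\frac{\sqrt\ell}2-\frac{3\ell^2}{1+2\ell}\le\min\Bigl\{0.15,\ \frac38(1-2\ell)\Bigr\}.\tag{17}
$$
The middle function is concave, and the last step uses its tangents at $\ell=1/6$ and $\ell=1/2$.

For $\kappa\ge0.85$ it follows that
$$
W\equiv\frac{\kappa(\kappa+1)}{\kappa-\eta}=\kappa+1+\eta+\frac{\eta(1+\eta)}{\kappa-\eta}\le\kappa+1-\ell+\theta,\qquad
\theta=\min\{1-\ell,\tfrac32\sqrt\ell\}.\tag{18}
$$
Indeed, if $\eta\le0$, the last fraction is nonpositive and $\eta+\ell\le\min\{1-\ell,\ell\}$. If $\eta>0$, then $W-(\kappa+1-\ell)\le\ell+8\eta/3$. By Eq. (17) this is at most $1-\ell$. It is also at most $\frac43\sqrt\ell+\ell(1-6\ell)/(1+2\ell)\le\frac32\sqrt\ell$.

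Let $b=v/(1+v)\le2/5$, and write $M_u=\sum(\ell-bc)\Delta/x+b\sum c\Delta/x$. The Cauchy–Schwarz inequality and Eq. (5) show that $K_u\le\kappa N$ if
$$
\sum_x\frac{(\ell-bc)^2W}x+\frac{(\kappa+1)b^2}\mu\le\kappa(\kappa+1).\tag{19}
$$

To evaluate the sum, set $q=\kappa(1-2b)-b^2>0$ and use
$$
(\ell-b)^2(\kappa+1-\ell)=b^2(\kappa+1)+q\ell-\ell(1-\ell)(\kappa+2b-\ell),\tag{20}
$$
$$
(\ell-b)^2\theta\le(1-b)^2\ell^2(1-\ell)+\tfrac32b^2\sqrt\ell\,(1-\ell)^5 .
$$
The inequality holds because $\ell-b\le(1-b)\ell$ for $\ell\ge b$, while $b-\ell\le b(1-\ell)^{5/2}$ for $\ell<b$. The sum $\sum\sqrt\ell(1-\ell)^5/x$ is a midpoint sum of the unimodal function $t^9/(1+t^2)^{11/2}$. It is at most the integral plus the maximum, $128/315+0.074<1/2$.

For $x>n_c$, restoring $c$ replaces $b^2(\kappa+1)$ by $b^2c^2(\kappa+1)$. It also adds at most $2b(\kappa+1)\ell+b^2\ell+\ell^2\le(\kappa+1)\ell$. The left side of Eq. (19) is therefore at most
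$$
(\kappa+1)(b^2X+\epsilon)+qS-(\kappa+2b)I+[1+(1-b)^2](I-J)+\tfrac34b^2 .
$$

By Eq. (7), replacing $S$, $I$, $J$ by $L_u$, $\frac12$, $\frac14$ costs at most
$$
\tfrac1{12}\max\{0,\,1.15-4b+b^2\}+0.023\,[1+(1-b)^2]\le0.144\,(1-b)^2 .
$$
Thus $K_u\le\kappa N$ whenever $u\ge1$, $\kappa\ge0.85$, and
$$
L_u\le\Lambda(\kappa)\equiv\frac{(\kappa+1)(\kappa+a_0)-C}{q},\tag{21}
$$
where $a_0=\frac12-\epsilon-b^2X$ and $C=(1-b)^2[1.144+v(1+v)/2]$.

*Averaging over modes.* Since $X$ decreases with $T$, we may use its value $1/\mu^*+L_+\ge7$ for all $T>T_+$. With $\kappa_0=b^2/(1-2b)$,
$$
(1-2b)\Lambda=\kappa+\kappa_0+1+a_0-\frac\rho{\kappa-\kappa_0},\qquad\rho=C-(\kappa_0+1)(\kappa_0+a_0).
$$
Because $\kappa_0\le5b^2$ and $X\ge7$, the product in $\rho$ is at most $(1-b)^2(1+2b)/2<C$. Hence $\rho>0$ and $\Lambda'\ge1/(1-2b)$.

For $\kappa\ge0.85$ we have $\kappa-\kappa_0\ge(1-2b)/4$, so
$$
2\Lambda'^2\ge\frac{8\rho}{(1-2b)^2(\kappa-\kappa_0)^2}\ge|\Lambda''| .
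$$
Therefore $e^{2\Lambda}$ is convex on this range.

Define $u_1$ by $L_{u_1}=\Lambda(1/\lambda)$, and let
$$
\kappa(u)=\frac1\lambda+\frac{u/u_1-1}{2\Lambda'(1/\lambda)}\;\ge\;\frac1\lambda-\frac12+b\;\ge\;0.85 .
$$
The tangent inequality for $e^{2\Lambda}$ gives $L_u\le\Lambda(\kappa(u))$. Equations (15) and (21) then show that $K_u\le\kappa(u)N$ for every mode.

Finally, $L_+\le\Lambda(1/\lambda)$ is equivalent to
$$
L_+\le(1+\lambda)\left[\Bigl(\frac1{\tilde\lambda}-\epsilon\Bigr)(1+v)^2-\frac{v^2}{\mu^*}\right]-\frac{\lambda C}{(1-b)^2}.
$$
This holds by Eq. (10), since $(1+\lambda)(1+v)^2\epsilon<0.006\lambda$. For $T>T_+$ we thus have $\langle u\rangle<u_1$. Then $\langle\kappa(u)\rangle<1/\lambda$ and $Q>0$, which proves the upper bound.

## III. SPECTRAL SHAPE AND SUPERCONDUCTIVITY IN S AND Se

### A. The exact range at weak coupling

Take $\Omega=\omega_2$, with $E$ large enough to admit frequencies up to $2\Omega$. Let $\lambda\to0$ at fixed $\delta$ and fixed $v=v_*\le2/3$. *Taking the extremes over all spectra with the given $\lambda$, $\omega_{\ln}$, and $\omega_2$,*
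$$
\sup\frac{T_C}{T_*}\to1,\qquad\inf\frac{T_C}{T_*}\to\left(\frac{\omega_{\ln}}{\omega_2}\right)^{2(1+v)}.\tag{22}
$$

To prove this, let $L_*=(1+v)(1+\lambda)/\tilde\lambda$ be the value of $L$ at $T_*$. Since $1-\mu^*/\tilde\lambda=1/(1+v)$, condition (9) holds at $L=L_*+2(1+v)\delta+O(\lambda)$. With Eq. (11), this proves Eq. (2) and settles the case $\delta=0$.

For $\delta>0$, consider two lines of weights $p$ and $1-p$ at frequencies $e^{-a}\omega'$ and $\omega'$, adjusted to reproduce $\omega_{\ln}$ and $\omega_2$. As $p\to0$, we have $\omega'\to\Omega$ and $pa\to\delta$. The two edges correspond to the two orders of limits.

First let $p\to0$ at fixed $\lambda$. Since $K_u\ge-\sum\Delta^2/x$, the soft line cannot remove a strict instability of the Einstein spectrum at $\Omega$ once $p$ is small enough. The supremum therefore obeys the lower bound (9) with $\delta=0$. This gives the first limit.

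Now fix $p$ and let $\lambda\to0$. We need only consider $T\le T_+$, where both lines have $u\to\infty$. Write $\bar\ell=\langle\ell_u\rangle$. Then
$$
\langle k_u\rangle=\bar\ell(x)\bar\ell(y)+\langle r\rangle+{\rm Cov}[\ell_u(x),\ell_u(y)] .
$$
The covariance is nonnegative because $\ell_u$ increases with $u$. The upper inequality in Eq. (5) thus holds for $\langle K_u\rangle$, with $\ell$ replaced by $\bar\ell$ and $\eta$ by $\bar\eta=\langle\eta_u\rangle+{\rm Cov}[\ell_u,S_u]\ge-1$.

The two values of $S_u$ differ by at most $a+1/12$. By Eqs. (16) and (17), $\bar\eta+\bar\ell\le C_p\min(t^2,1/t)$, where $t=x/\sqrt{u_0}$ and $C_p$ depends only on the shape. For large $\kappa=1/\lambda$, Eq. (18) then holds with $\theta=2C_p\min(t^2,1/t)$. Equations (19) and (20) give $Q>0$ whenever
$$
(\kappa+1)\Bigl[b^2X+\epsilon-\sum_x\frac{\bar\ell(1-\bar\ell)}x\Bigr]+q(L-\delta)+O(1)<\kappa(\kappa+1).
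$$

The sum tends to the shape functional familiar from weak-coupling expansions [11],
$$
R=\int_0^\infty\bar\ell(1-\bar\ell)\frac{dx}x=\frac12+p(1-p)(a\coth a-1).
$$
The normal state is therefore stable for
$$
L<L_*+(1+v)^2(R-\tfrac12)+(1-v^2)\delta-o(1).
$$
As $p\to0$, $R-\frac12\to\delta$, and the shift from $L_*$ tends to $2(1+v)\delta$. This proves the second limit.

At $\mu^*=0$, Eq. (22) says that the effective prefactor frequency ranges from $\omega_{\ln}^2/\omega_2$ to $\omega_2$. The geometric mean of these is $\omega_{\ln}$. The Allen–Dynes choice thus minimizes the worst-case logarithmic error. Repulsion widens the range and moves its center to $\omega_{\ln}(\omega_{\ln}/\omega_2)^{v}$.

### B. Arbitrary coupling without repulsion

Let $T_E(\lambda,\Omega)$ be the transition temperature of an Einstein spectrum at $\mu^*=0$. *For $\mu^*=0$, every $\lambda>0$, and every spectrum,*
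$$
T_E\!\left(\frac{\lambda}{1+2\lambda\ln(\omega_2/\omega_{\ln})},\ \omega_2\right)\le T_C\le T_E(\lambda,\omega_2).\tag{23}
$$
The right inequality is the result of Kondratev and Rens [8]. We prove the left one. By Eq. (22), its constant 2 cannot be reduced.

We first show that the Einstein gap function is nonincreasing. Bergmann and Rainer [13] used this property, and Ref. [8] proves the weaker statement for $\Delta/x$. Consider
$$
(B\Delta)(x)=\sum_yk(x,y)\frac{\Delta(y)}y+[1-\zeta(x)]\Delta(x).
$$
This operator is positive semidefinite in the inner product with weight $1/x$, and it has positive entries. Moreover, $B-1$ is compact with a positive top eigenvalue [7]. Iterating $B$ on a step function therefore converges, after normalization, to the top eigenvector. It suffices to show that $B$ preserves nonnegative nonincreasing functions.

By superposition we may take $\Delta=1$ for $x<n$ and zero beyond, and replace $\ell(j)$ by the indicator of $|j|\le h$. Let $\phi(y)=\Delta(|y|)/2|y|$. In $(B\Delta)(x)-(B\Delta)(x+1)$, the pairing term contributes $\phi(x-h)-\phi(x+h+1)\ge0$. The other term is negative only if $h<x<n-1$, when it equals $-(h+\frac12)/[x(x+1)]$. In that case the pairing term is at least $(h+\frac12)/[(x-h)(x+h+1)]$, which is no smaller in magnitude. This proves the monotonicity.

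Next we expand in frequency transfers, as in Refs. [8,13]. This gives $K_u=\sum_{j\ge1}\ell_u(j)A_j$, with
$$
jA_j=\sum_{x<j}\frac{\Delta(x)\Delta(j-x)}x+\sum_x\frac{j\,\Delta(x)\Delta(x+j)}{x(x+j)}-j\sum_{x>j}\frac{\Delta^2}{x^2}.
$$
For nonnegative nonincreasing $\Delta$, the first sum is at most $N$ by the rearrangement inequality. The second is at most $N$ term by term. Hence, with $\Omega=\omega_2$,
$$
K_{u_0}-\langle K_u\rangle\le2N\sum_{j\ge1}\frac{m(j)}j .
$$

The last sum equals $\delta+D(u_0)-\langle D(u)\rangle$, where $D(u)=\sum_{j\ge1}\ell_u(j)/j-\frac12\ln u$. The function $D$ is convex, because a telescoping sum of the kind used for Mathieu's inequality gives
$$
\sum_{j\ge1}\frac{4j}{(j^2+u)^3}\le\sum_{j\ge1}\left[\frac1{(u+j^2-j)^2}-\frac1{(u+j^2+j)^2}\right]=\frac1{u^2}.
$$
Jensen's inequality then gives $\sum m(j)/j\le\delta$.

At the temperature on the left of Eq. (23), the Einstein gap function has $K_{u_0}=(1/\lambda+2\delta)N$. It follows that $Q\le0$ for the actual spectrum, which completes the proof.

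### C. Making contact with experiments

Reference [2] tabulates $\lambda$, $\omega_{\ln}$, and the mean phonon frequency, but not $\omega_2$. We take $\Omega$ to be that mean frequency and **assume** that $\omega_2\le\Omega$. This holds by the Cauchy–Schwarz inequality if $\alpha^2$ is independent of frequency, but we have not verified it for the calculated spectra. The estimate $1/\ln(E_F/\omega_{\max})\lesssim0.16$ in Ref. [2] meets our cutoff condition with $E=E_F$ and limits $\mu^*$ to about 0.16.

Table I lists the resulting bounds. Each entry can be checked by substitution in Eq. (9), or in Eq. (10) with $v=v_*$. No new density-functional calculations or numerical solutions of Eq. (3) are involved.

**TABLE I.** Bounds on $T_C$ in K, rounded outward, for any spectrum with the listed $\lambda$ and $\omega_{\ln}$ and with $\omega_2\le\Omega$. Frequencies are in meV. The last column is the earlier ceiling $0.231\int\alpha^2F\,d\omega\le0.1155\,\lambda\Omega$ [8,14].

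| Phase | $P$ (GPa) | $\lambda$ | $\omega_{\ln}$ | $\Omega$ | Lower, $\mu^*\le0.16$ | Lower, $\mu^*\le0.10$ | Upper, $\mu^*\ge0.10$ | Earlier ceiling |
|---|---|---|---|---|---|---|---|---|
| $\beta$-Po S | 160 | 0.76 | 37.7 | 46.4 | 4.1 | 9.5 | 33 | 48 |
| $\beta$-Po S | 280 | 0.61 | 42.3 | 57.2 | 1.4 | 5.0 | 22 | 47 |
| sc S | 280 | 0.52 | 48.1 | 71.8 | 0.47 | 2.7 | 15 | 51 |
| sc S | 550 | 0.35 | 57.8 | 91.8 | 0.003 | 0.30 | 2.3 | 44 |
| bcc S | 550 | 0.70 | 50.0 | 67.0 | 3.2 | 8.8 | 38 | 63 |
| $\beta$-Po Se | 60 | 0.58 | 18.8 | 23.5 | 0.59 | 2.2 | 7.4 | 19 |
| $\beta$-Po Se | 100 | 0.50 | 21.6 | 27.4 | 0.24 | 1.4 | 4.9 | 19 |
| bcc Se | 140 | 0.76 | 18.8 | 28.3 | 1.2 | 3.3 | 20 | 29 |
| fcc Se | 260 | 0.59 | 25.23 | 34.93 | 0.69 | 2.6 | 12 | 28 |

The sharpest earlier ceiling, $T_E(\lambda,\omega_2)$, requires a numerical solution and is not tabulated. At weak coupling it exceeds ours by a factor $\exp[v_*/\lambda+O(1)]$.

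Every listed phase superconducts for all $\mu^*\le0.16$, whatever the shape of its spectrum. At $\mu^*=0.10$, $\beta$-Po S at 160 GPa must have a higher $T_C$ than $\beta$-Po Se at either listed pressure. At the same $\mu^*$, the $T_C$ of bcc S at 550 GPa must exceed that of sc S by a factor of at least 3.8.

The bounds can also be inverted. For $\beta$-Po S at 160 GPa, keep the listed frequencies and $\mu^*=0.10$, and treat $\lambda$ as unknown. Equation (10) gives $T_C<16.3$ K for $\lambda\le0.6$. Equation (9) gives $T_C\ge17.5$ K for $\lambda\ge1.15$. The measured 17 K therefore requires $0.6<\lambda<1.15$. Under these assumptions, the moderate coupling inferred in Ref. [2] follows from the measurement without using the calculated value of $\lambda$.

At these couplings the intervals span factors of about 3 to 8, and they are not optimal. They do not resolve the smaller jumps predicted at the structural transitions of Se. When $\alpha^2F$ is accurately known, a numerical solution remains more precise.

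## IV. CONCLUSIONS

We have derived explicit upper and lower bounds on the isotropic Eliashberg $T_C$ that include Coulomb repulsion and use the same four inputs as the McMillan–Allen–Dynes formula. At weak coupling, with $v_*\le2/3$, they determine the exact range left open by the shape of $\alpha^2F$. Without repulsion, Eq. (23) complements the known Einstein ceiling with a lower edge at every coupling.

For compressed S and Se, the bounds make several conclusions of Ref. [2] independent of spectral shape, given the published parameters and the stated assumption on $\omega_2$. They do not bear on the structural phase diagrams. The exact range at moderate coupling with $\mu^*>0$ remains open.
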